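\documentclass[9pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Fq}{\mathbb{F}_q}
\nc{\Ql}{\overline{\mathbb{Q}}_\ell}
\nc{\BD}{\mathbb{D}} \nc{\BL}{\mathbb{L}}
\nc{\CF}{\mathcal{F}} \nc{\CG}{\mathcal{G}} \nc{\CO}{\mathcal{O}}
\nc{\CU}{\mathcal{U}} \nc{\CY}{\mathcal{Y}} \nc{\CZ}{\mathcal{Z}}
\nc{\bA}{\mathbf{A}} \nc{\bC}{\mathbf{C}} \nc{\bD}{\mathbf{D}}
\nc{\bE}{\mathbf{E}} \nc{\bM}{\mathbf{M}} \nc{\bN}{\mathbf{N}}
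\nc{\sL}{\mathsf{L}} \nc{\sT}{\mathsf{T}}
\nc{\cG}{{\check{G}}}
\nc{\Bun}{\on{Bun}} \nc{\LS}{\on{LS}} \nc{\Shv}{\on{Shv}}
\nc{\QCoh}{\on{QCoh}} \nc{\IndCoh}{{\on{IndCoh}}} \nc{\Vect}{\on{Vect}}
\nc{\Nilp}{{\on{Nilp}}} \nc{\Frob}{{\on{Frob}}}
\nc{\Tr}{\on{Tr}} \nc{\LT}{\on{LT}} \nc{\Id}{\on{Id}} \nc{\cl}{\on{cl}}
\nc{\act}{{\on{act}}}
\nc{\Cc}{\on{C}^\cdot_c}
\nc{\CHom}{\mathcal{H}om}
\nc{\Funct}{\mathsf{Funct}}
\nc{\Poinc}{\on{Poinc}^{\on{Vac}}_!}
\nc{\poinc}{\mathsf{poinc}^{\on{Vac}}_!}

\begin{document}

\title{The vacuum Poincar\'e function via the Hom pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaitsgory, V.~Lafforgue and Raskin proved that the unramified Langlands isomorphism over a
function field takes the vacuum Poincar\'e function to the image of the unit of the excursion
algebra. We give a short proof of this theorem, by applying the trace of Frobenius to the
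Whittaker normalization of the geometric Langlands equivalence.

\medskip

The argument dispenses with the Frobenius-stable algebraic substacks, the weight estimates and
the Beilinson projectors on which the original proof is built.
\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

\ssec{What is this note about?}

\sssec{}

Consider a smooth projective curve $X$ and a split reductive group $G$ over $\Fq$, and view
both over $\overline{\mathbb F}_q$. The paper \cite{GR} constructs an equivalence
\begin{equation} \label{e:GLC}
\BL:\Shv_\Nilp(\Bun_G)\overset{\sim}\to \IndCoh_\Nilp(\CY),
\end{equation}
where:

\begin{itemize}

\item $\Shv_\Nilp(\Bun_G)$ consists of the $\ell$-adic sheaves on $\Bun_G$ that have nilpotent
singular support;

\item $\CY:={}'\!\LS_\cG^{\on{restr}}$ is a Frobenius-stable union of connected components of the
stack of $\cG$-local systems introduced in \cite{AGKRRV1}.

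\end{itemize}

\medskip

Write $\CY^\Frob={}'\!\LS_\cG^{\on{arithm}}$ for the fixed locus of Frobenius. On categorical
traces, \eqref{e:GLC} becomes the \emph{classical} Langlands isomorphism
\begin{equation} \label{e:classical}
\sL_G:\Funct_c(\Bun_G(\Fq),\Ql)\overset{\sim}\to \Gamma^\IndCoh(\CY^\Frob,\omega).
\end{equation}

\sssec{}

Each side of \eqref{e:classical} has a distinguished element. On the left, it is the function
$\poinc$ attached to the vacuum Poincar\'e sheaf $\Poinc$. On the right, it is the image of $1$
under a canonical map
\begin{equation} \label{e:O to omega}
\Gamma(\CY^\Frob,\CO)\to \Gamma^\IndCoh(\CY^\Frob,\omega).
\end{equation}

The main theorem of \cite{GLR1} (Theorem 1.3.10 there) says that $\sL_G$ matches these two
elements. It implies that the tempered automorphic functions are exactly those obtained from
$\poinc$ by excursion operators, see \cite[Corollary 2.4.5]{GLR1}.

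\medskip

The difficulty is that neither element is given as the class of a compact object in one of the
categories in \eqref{e:GLC}. The sheaf $\Poinc$ is compact, but its singular support is not
nilpotent. The sheaf $\CO_\CY$ is not compact, because $\CY$ is only a \emph{formal} stack.

\ssec{What is done in this note?}

\sssec{} \label{sss:old}

The proof in \cite{GLR1}, the only earlier one known to us, produces compact objects whose classes
are the two elements, multiplied by the same invertible function. It has three stages:

\begin{enumerate}

\item One exhausts the stack of local systems by regularly embedded algebraic substacks $\CZ_a$
that are stable under Frobenius and the Chevalley involution, and have the same Frobenius-fixed
locus as the whole stack. This takes up Appendix A of {\it loc. cit.}, and involves coarse moduli
spaces, purity and the Hilbert--Mumford criterion.

\item One checks that the class $\mathsf{e}_a$ of $\CO_{\CZ_a}$ is invertible.

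\item One writes Beilinson's projector for $\CZ_a$ as an integral Hecke functor, and shows that
it multiplies the function of a Weil sheaf by $\mathsf{e}_a$.

\end{enumerate}

\sssec{}

Our proof does not look for such objects. The normalization of $\BL$ gives an isomorphism
\begin{equation} \label{e:key Intro}
\CHom(\BL^{-1}(a),\CG)\simeq \CHom(\Poinc,a^\vee\otimes \CG),
\quad a\in \QCoh(\CY)^c,\ \CG\in \Shv_\Nilp(\Bun_G)^c,
\end{equation}
in which both sides are finite-dimensional. We keep $a$ as a \emph{variable}, and take the trace
of Frobenius in both $a$ and $\CG$.

\medskip

The result is an equality of two bilinear forms, whose first argument is a function on
$\CY^\Frob$. We can now substitute the function $1$, although we could not have substituted
$a=\CO_\CY$ in \eqref{e:key Intro}. To conclude, we check that $1$ acts as the identity
(\propref{p:unit}), and that the $\CHom$ pairing detects automorphic functions
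(\propref{p:detect}).

\sssec{}

We use none of the three stages in \secref{sss:old}, and no other result of \cite{GLR1}.

\medskip

We do take for granted the results needed to \emph{state} the theorem; these are deep, and their
proofs do involve projectors and weights. Beyond them, we quote the categorical
Grothendieck--Lefschetz formula of \cite{GV}, which \cite{GLR1} also uses, and two foundational
facts from \cite{AGKRRV1} about extension by zero and Verdier duality. See \thmref{t:known}.

\sssec{}

Several ideas come from earlier work. The strategy of recognizing a function by its pairings,
computed by means of \cite{GV}, is that of \cite[Sect. 1.6]{GLR1}. The pairing there is
$\Cc(\Bun_G,-\otimes -)$; replacing it by $\CHom$ is what removes the Hecke functors and the
Chevalley involution.

\medskip

The $\CHom$ pairing on traces is the one from the non-commutative Riemann--Roch and Lefschetz
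theorems of \cite{Sh} and \cite{Po}. The use of Verdier duality on suitable open substacks to
access the dual of $\Shv_\Nilp(\Bun_G)$ follows \cite{AGKRRV2}. The action in \propref{p:unit}
is standard (see, e.g., \cite[Sect. 0.3.2]{GLR2}). We claim no novelty for its unitality, but we
prove it, since this is the step that deals with the non-compactness of $\CO_\CY$.

\ssec{Plan of the note}

In \secref{s:main} we collect the background, state the theorem, and deduce it from the two
propositions. These are proved in Sects. \ref{s:detect} and \ref{s:unit}.

\ssec{Conventions and notation}

\sssec{}

We work in the setting of \cite{GR}, including its assumptions on the characteristic.

\medskip

Each DG category $\bM$ below is $\Ql$-linear, is generated by its subcategory $\bM^c$ of compact
objects, and carries a Frobenius auto-equivalence, always written $\phi$. On $\Vect$ we take
$\phi=\Id$. The word \emph{equivariant} refers to compatibility with $\phi$. The dual category
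$\bM^\vee$ is the ind-completion of $(\bM^c)^{\on{op}}$, and inherits $\phi$. All endofunctors are
continuous. We put
$$\sT(\bM):=H^0(\Tr(\phi,\bM)).$$

\sssec{} \label{sss:trace}

Let $F:\bN\to \bM$ be a continuous functor that preserves compactness, so that its right adjoint
$F^R$ is continuous. For an endofunctor $S$ of $\bN$, the unit of the adjunction and the cyclicity
of the trace give a map, natural in $S$,
\begin{equation} \label{e:t}
t_F(S):\Tr(S,\bN)\to \Tr(F^RFS,\bN)\simeq \Tr(FSF^R,\bM).
\end{equation}

If $F$ is equivariant, we follow $t_F(\phi)$ by the trace of
$F\phi F^R\simeq \phi FF^R\to \phi$, and obtain
$$\sT(F):\sT(\bN)\to \sT(\bM).$$
This map depends only on the equivariant isomorphism class of $F$, and is compatible with
compositions and tensor products, see \cite[Sect. 3]{GKRV}. In particular:

\begin{itemize}

\item An equivariant functor $\bM_1^c\times \bM_2^c\to \bM_3^c$, exact and $\Ql$-linear in each
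variable, induces a bilinear map $\sT(\bM_1)\times \sT(\bM_2)\to \sT(\bM_3)$;

\item A compact object $c$ with an isomorphism $c\simeq \phi(c)$ defines an equivariant functor
$\Vect\to \bM$, and hence a class $\cl(c)\in \sT(\bM)$.

\end{itemize}

\section{The Poincar\'e function and the unit} \label{s:main}

This section recalls the two sides of the theorem, and then proves it, assuming
Propositions \ref{p:detect} and \ref{p:unit}.

\ssec{The automorphic side: recollections}

\sssec{} \label{sss:compact}

Put
$$\bC:=\Shv_\Nilp(\Bun_G), \qquad \bD:=\Shv(\Bun_G), \qquad \phi:=(\Frob_{\Bun_G})_*.$$
By \cite[Theorem 1.1.7]{GR}, the embedding $\iota:\bC\to \bD$ preserves compactness.

\medskip

Call an object of $\bD$ \emph{constructible} if it is a bounded constructible complex on each
quasi-compact open substack. Let $\bE$ be the ind-completion of the category of such objects.
We write $\otimes$ for the $*$-tensor product of sheaves, and $\BD$ for Verdier duality.

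\medskip

The category $\bD$ is generated by the compact objects $f_!(\CF_S)$, where $f:S\to \Bun_G$ is a
map from an affine scheme of finite type and $\CF_S$ is constructible
(see \cite[Sect. F.1]{AGKRRV1}). By base change and the projection formula:

\begin{itemize}

\item A compact object is constructible, is extended by zero from a quasi-compact open substack,
and has finite-dimensional $\Cc(\Bun_G,-)$;

\item The tensor product of a compact object and a constructible one is compact;

\item For a quasi-compact open $j:\CU\hookrightarrow \Bun_G$, both $j^*$ and $j_!$ preserve
compactness.

\end{itemize}

\sssec{}

For $y\in \Bun_G(\Fq)$, the stalk $i_y^*:\bE^c\to \Vect^c$ is an equivariant symmetric monoidal
functor. The functionals $\sT(i_y^*)$ assemble to the local term map
$$\LT:\sT(\bE)\to \Funct(\Bun_G(\Fq),\Ql).$$
Via $\bD^c\subset \bE^c$, it induces a map, with values in finitely supported functions,
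$$\LT:\sT(\bD)\to \Funct_c(\Bun_G(\Fq),\Ql).$$
This is the ``naive'' local term; it agrees with the ``true'' one by \cite[Theorem 0.8(a)]{GV}.
It sends the class of a Weil sheaf to the usual function of traces of Frobenius.

\medskip

The object $\Poinc$ is the $!$-direct image along $\Bun_{N,\rho(\omega_X)}\to \Bun_G$ of the
Artin--Schreier sheaf attached to the Whittaker character, see \cite[Sect. 1.1]{GR}. It is a
compact Weil sheaf, and
$$\poinc:=\LT(\cl(\Poinc)).$$

\sssec{}

Here are the results about $\Bun_G$ that we quote.

\begin{thm} \label{t:known} \hfill

\smallskip

\noindent{\em(a) (\cite[Theorem 5.2.3]{AGKRRV3})}
The complex $\Tr(\phi,\bC)$ lives in degree $0$, and the map
$$\LT\circ\, \sT(\iota):\sT(\bC)\to \Funct_c(\Bun_G(\Fq),\Ql)$$
is bijective.

\smallskip

\noindent{\em(b) (\cite[Theorem 0.8(b)]{GV})}
For $z\in \sT(\bD)$, we have
$$\sT(\Cc(\Bun_G,-))(z)=\sum_{y\in \Bun_G(\Fq)/\sim}\frac{\LT(z)(y)}{|\on{Aut}(y)|}.$$

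\smallskip

\noindent{\em(c) (\cite[Theorem 14.1.5]{AGKRRV1})}
The stack $\Bun_G$ is a filtered union of quasi-compact open substacks
$j:\CU\hookrightarrow \Bun_G$ for which $j_!j^*$ sends constructible objects of $\bC$ to $\bC$.

\smallskip

\noindent{\em(d) (\cite[Theorem F.2.8]{AGKRRV1})}
On a quasi-compact open substack of $\Bun_G$, Verdier duality preserves compactness.

\end{thm}

In \cite{GV}, point (b) is stated for quasi-compact stacks. It extends to $\Bun_G$ because
$\sT(\bD)$ is the filtered colimit of the spaces $\sT(\Shv(\CU))$ under extension by zero, where
$\CU$ runs over the quasi-compact open substacks defined over $\Fq$.

\ssec{The spectral side: recollections}

\sssec{} \label{sss:A}

Put $\bA:=\QCoh(\CY)$, $\CO:=\CO_\CY$ and $\phi:=\Frob^*$. We use the following properties of
$\CY$, see \cite[Sect. 7 and Theorem 24.1.4]{AGKRRV1}:

\begin{itemize}

\item The diagonal $\Delta$ of $\CY$ is affine;

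\item $\bA$ is compactly generated, so that $\bA\otimes \bA\simeq \QCoh(\CY\times \CY)$, and every
$a\in \bA^c$ has a monoidal dual $a^\vee\in \bA^c$;

\item $\CY^\Frob$ is a quasi-compact algebraic stack.

\end{itemize}

\medskip

The functor $\Gamma:=\CHom(\CO,-)$ on $\bA$ need not be continuous. Let $\Gamma_!$ be the
continuous functor that agrees with it on $\bA^c$. It comes with a map $\Gamma_!\to \Gamma$, and
\begin{equation} \label{e:Gamma}
\Gamma_!(a^\vee\otimes b)\overset{\sim}\to \Gamma(a^\vee\otimes b)\simeq \CHom(a,b),
\quad a\in \bA^c,\ b\in \bA.
\end{equation}
Indeed, this is clear for compact $b$, and both ends are continuous in $b$.

\sssec{} \label{sss:kernel}

Monoidal duality identifies $\bA^\vee$ with $\bA$. By \eqref{e:Gamma}, the counit of this
self-duality is $\Gamma_!\circ \Delta^*$. The unit is $\Delta_*\CO$, since
$\CHom(a\boxtimes b^\vee,\Delta_*\CO)\simeq \CHom(a,b)$ for $a,b\in \bA^c$.

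\medskip

Thus, endofunctors $S$ of $\bA$ correspond to kernels
$K_S:=(S\otimes \Id)(\Delta_*\CO)\in \bA\otimes \bA$, and
$$\Tr(S,\bA)\simeq \Gamma_!(\Delta^*K_S).$$

\sssec{} \label{sss:one}

Let $i:\CY^\Frob\to \CY$ be the projection. Base change gives
$\Delta^*K_\phi\simeq i_*\CO_{\CY^\Frob}$, whence the standard identification
\begin{equation} \label{e:Tr A}
\Tr(\phi,\bA)\simeq \Gamma_!(\Delta^*K_\phi)\overset{\sim}\to \Gamma(\Delta^*K_\phi)
\simeq \Gamma(\CY^\Frob,\CO).
\end{equation}
To see that the middle arrow is invertible, consider the map
$$\Gamma_!(a\otimes i_*\CO_{\CY^\Frob})\to \Gamma(\CY^\Frob,i^*a), \quad a\in \bA.$$
It is an isomorphism for compact $a$, by \eqref{e:Gamma}. Both sides are continuous in $a$
(the target by \cite[Theorem 1.4.2]{DG}), so it is an isomorphism for $a=\CO$.

\medskip

By means of \eqref{e:Tr A}, we regard the function $1$ as an element of $\sT(\bA)$. Let
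\begin{equation} \label{e:eta}
\eta:\CO\boxtimes \CO\to K_\phi
\end{equation}
be obtained by applying $\phi\otimes \Id$ to the adjunction map
$\CO\boxtimes \CO\to \Delta_*\CO$. Then the section of $\Delta^*K_\phi$ that corresponds to $1$ is
$\Delta^*(\eta)$.

\ssec{The statement}

\sssec{}

Equip $\IndCoh_\Nilp(\CY)$ with $\phi:=\Frob^!$. Let
$$\Xi:\bA\to \IndCoh_\Nilp(\CY), \quad
a\mapsto a\otimes \det(T^*(\CY))^{\otimes -1}[-\dim(\CY)]\otimes \omega_\CY$$
be the usual embedding. It is $\bA$-linear and equivariant, and it preserves compactness.

\medskip

We identify $\sT(\IndCoh_\Nilp(\CY))$ with $\Gamma^\IndCoh(\CY^\Frob,\omega)$ as in
\cite[Sect. 1.5]{GR}; the construction of this identification will play no role. In terms of it,
the map \eqref{e:O to omega} is by definition induced by $\Xi$, and
\begin{equation} \label{e:def L}
\sL_G=\sT(\BL)\circ (\LT\circ\, \sT(\iota))^{-1}.
\end{equation}

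The main theorem of \cite{GLR1} reads:

\begin{thm} \label{t:main}
The element $\sL_G(\poinc)$ is the image of $1\in \Gamma(\CY^\Frob,\CO)$ under
\eqref{e:O to omega}. That is,
$$\sL_G(\poinc)=\sT(\Xi)(1).$$
\end{thm}

\sssec{} \label{sss:xi}

Use $\BL$ to transport the action of $\bA$ to $\bC$, and put
$$\xi:=\BL^{-1}\circ \Xi:\bA\to \bC.$$
By \eqref{e:def L}, the theorem amounts to the equality of functions
\begin{equation} \label{e:goal}
\LT(\sT(\iota\circ \xi)(1))=\LT(\cl(\Poinc)).
\end{equation}

We need just one property of the equivariant equivalence $\BL$, namely the Whittaker normalization
that is built into its construction. It is an equivariant isomorphism
\begin{equation} \label{e:Whit}
\CHom_\bD(\Poinc,\CG)\simeq \Gamma_!(\xi^R(\CG)), \quad \CG\in \bC,
\end{equation}
where the left-hand side is equivariant through the Weil structure on $\Poinc$. This is the
canonical isomorphism of \cite[Proposition 1.2.5]{GR}, where $\xi^R$ is denoted
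$\BL^{\on{restr}}_{G,\on{coarse}}$. The right-hand side can also be written as
$\Gamma^\IndCoh(\CY,\BL(\CG))$.

\ssec{Mechanism of the proof}

\sssec{}

Take $\CF\in \bD^c$ and $\CG\in \bC^c$. Then $\CG$ is constructible, so
$\CG\simeq \BD\BD\CG$, and $\CHom_\bD(\CF,\CG)$ is the dual of
$\Cc(\Bun_G,\CF\otimes \BD\CG)$. The latter is finite-dimensional by \secref{sss:compact}.
We obtain an equivariant isomorphism
\begin{equation} \label{e:pairing}
\CHom_\bD(\CF,\CG)^*\simeq \Cc(\Bun_G,\CF\otimes \BD\CG)
\end{equation}
of functors $\bD^c\times (\bC^c)^{\on{op}}\to \Vect^c$. Denote the induced bilinear form by
$$\langle -,-\rangle:\sT(\bD)\times \sT(\bC^\vee)\to \Ql.$$

In \secref{s:detect} we will prove:

\begin{prop} \label{p:detect}
If $x\in \sT(\bD)$ satisfies $\langle x,g\rangle=0$ for all $g\in \sT(\bC^\vee)$, then $\LT(x)=0$.
\end{prop}

\sssec{}

Let $\bM$ be a compactly generated $\bA$-module category, with an auto-equivalence $\phi$ that is
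semi-linear over the auto-equivalence $\phi$ of $\bA$. The functor
$$\act:\bA\otimes \bM\to \bM$$
is equivariant. It preserves compactness, because the objects of $\bA^c$ are dualizable. So it
induces a bilinear map
$$\sT(\bA)\times \sT(\bM)\to \sT(\bM), \quad (u,m)\mapsto u\cdot m.$$

In \secref{s:unit} we will prove:

\begin{prop} \label{p:unit}
For every $m\in \sT(\bM)$, we have $1\cdot m=m$.
\end{prop}

We will apply this to $\bM=\bC^\vee$, viewed as the category of continuous functors
$\bC\to \Vect$, on which $a\in \bA$ acts by precomposition with $a\otimes -$. Note that
$a\in \bA^c$ then acts on $(\bC^c)^{\on{op}}$ by $\CG\mapsto a^\vee\otimes \CG$.

\sssec{Proof of \thmref{t:main}}

For $a\in \bA^c$ and $\CG\in \bC^c$, there are equivariant isomorphisms, functorial in both
variables,
$$\CHom_\bC(\xi(a),\CG)\simeq \Gamma_!(a^\vee\otimes \xi^R(\CG))\simeq
\Gamma_!(\xi^R(a^\vee\otimes \CG))\simeq \CHom_\bD(\Poinc,a^\vee\otimes \CG),$$
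where:

\begin{itemize}

\item The first is adjunction, followed by \eqref{e:Gamma};

\item The second comes from passing to right adjoints in
$\xi\circ (a\otimes -)\simeq (a\otimes -)\circ \xi$;

\item The third is \eqref{e:Whit}.

\end{itemize}

\medskip

Dualizing, we get an equivariant isomorphism between two functors
$\bA^c\times (\bC^c)^{\on{op}}\to \Vect^c$. They therefore induce the same bilinear form:
$$\langle \sT(\iota\circ \xi)(u),g\rangle=\langle \cl(\Poinc),u\cdot g\rangle,
\quad u\in \sT(\bA),\ g\in \sT(\bC^\vee).$$

Take $u=1$. By \propref{p:unit},
$$\langle \sT(\iota\circ \xi)(1)-\cl(\Poinc),g\rangle=0 \quad \text{for all } g\in \sT(\bC^\vee).$$
Now \propref{p:detect} gives \eqref{e:goal}.

\qed[\thmref{t:main}]

\section{Proof of \texorpdfstring{\propref{p:detect}}{the first proposition}} \label{s:detect}

In this section we write $\langle x,g\rangle$ as a sum over $\Bun_G(\Fq)$, and then choose $g$ so
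that a single term survives.

\ssec{The pairing in terms of functions}

\sssec{}

Verdier duality is an equivariant exact functor $(\bC^c)^{\on{op}}\to \bE^c$. For
$g\in \sT(\bC^\vee)$, put
$$\psi_g:=\LT(\sT(\BD)(g)).$$
This is a function on $\Bun_G(\Fq)$, whose support may be infinite.

\sssec{}

By \eqref{e:pairing}, the form $\langle -,-\rangle$ is induced by the composition
$$\bD^c\times (\bC^c)^{\on{op}}\overset{\Id\times \BD}\longrightarrow \bD^c\times \bE^c
\overset{\otimes}\longrightarrow \bD^c\overset{\Cc}\longrightarrow \Vect^c.$$

Let $z\in \sT(\bD)$ be the image of $(x,g)$ under the first two arrows. Since stalks commute with
tensor products, $\LT(z)=\LT(x)\cdot \psi_g$. Hence \thmref{t:known}(b) yields
\begin{equation} \label{e:sum}
\langle x,g\rangle=\sum_{y\in \Bun_G(\Fq)/\sim}\frac{\LT(x)(y)\cdot \psi_g(y)}{|\on{Aut}(y)|}.
\end{equation}

\ssec{Construction of a test element}

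\sssec{}

Suppose that $\LT(x)(y_0)\neq 0$ for some $y_0$. We must find $g$ with
$\langle x,g\rangle\neq 0$.

\medskip

Choose $j:\CU\hookrightarrow \Bun_G$ as in \thmref{t:known}(c), containing the finite support of
$\LT(x)$. We may assume that $\CU$ is defined over $\Fq$. Indeed, being quasi-compact, it has
finitely many Frobenius conjugates, and each has the property in (c) because $\phi$ preserves
$\bC$. Their intersection has the same $\Fq$-points as $\CU$, and its functor $j_!j^*$ is the
composition of those of the conjugates.

\sssec{}

For $\CG\in \bC^c$, put
$$\theta(\CG):=j_!j^*(\BD\CG).$$

This object is compact in $\bD$, by \secref{sss:compact} and \thmref{t:known}(d). It lies in $\bC$
by the choice of $\CU$, since Verdier duality does not change singular support. So it is compact
in $\bC$, and we have an equivariant exact functor
$$\theta:\bC^c\to (\bC^c)^{\on{op}}.$$

Biduality on $\CU$ gives an equivariant isomorphism
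\begin{equation} \label{e:theta}
j^*(\BD\theta(\CG))\simeq j^*\CG.
\end{equation}

\sssec{}

By \thmref{t:known}(a), there is $h\in \sT(\bC)$ such that $\LT(\sT(\iota)(h))$ is the
characteristic function of $y_0$. Set
$$g:=\sT(\theta)(h)\in \sT(\bC^\vee).$$

Taking stalks in \eqref{e:theta}, we see that $\psi_g$ agrees with this characteristic function on
$\CU(\Fq)$. Since $\LT(x)$ vanishes off $\CU(\Fq)$, formula \eqref{e:sum} gives
$$\langle x,g\rangle=\frac{\LT(x)(y_0)}{|\on{Aut}(y_0)|}\neq 0.$$

\qed[\propref{p:detect}]

\section{Proof of \texorpdfstring{\propref{p:unit}}{the second proposition}} \label{s:unit}

If $\CO$ were compact, we would have $1=\cl(\CO)$, and the proposition would be clear. In general,
we show that the formula for $u\cdot m$ makes sense with $\Gamma$ in place of $\Gamma_!$. The
proposition then reduces to a triangle identity for $(\Delta^*,\Delta_*)$.

\ssec{The product in terms of kernels}

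\sssec{} \label{sss:beta}

Let $\Phi$ be the continuous functor from $\bA\otimes \bA$ to endofunctors of $\bM$ given by
$$\Phi(a\boxtimes b):=a\otimes \phi(b\otimes -).$$

The semi-linearity of $\phi$ and the cyclicity of the trace provide, respectively, isomorphisms
\begin{gather}
\Phi((\phi\otimes \Id)(K))\simeq \phi(\Delta^*K\otimes -), \label{e:semilin}\\
\Tr(\Phi(K),\bM)\simeq \Tr(\Delta^*K\otimes \phi(-),\bM). \label{e:cyc}
\end{gather}
They are defined first for $K=a\boxtimes b$, functorially in $a,b\in \bA$, and then for all $K$ by
continuity.

\medskip

A section $\CO\to \Delta^*K$ gives a map of functors $\phi\to \Delta^*K\otimes \phi(-)$. Taking
traces and using \eqref{e:cyc}, we obtain a map, natural in $K$,
$$\beta_K:\Gamma(\Delta^*K)\otimes \Tr(\phi,\bM)\to \Tr(\Phi(K),\bM).$$
For $K=\CO\boxtimes \CO$ we have $\Phi(K)=\phi$ and $\beta_K(\on{id}_\CO\otimes m)=m$.

\sssec{}

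Since $\Delta$ is affine, $\Delta_*$ is continuous and satisfies the projection formula. So
$(\Delta^*,\Delta_*)$ is an adjunction of $\bA$-module categories, where $\bA$ acts on the second
factor of $\bA\otimes \bA$. Tensoring it with $\bM$ over $\bA$ produces the adjunction
$(\act,\act^R)$. Explicitly,
$$\act^R(c)\simeq (\Id\otimes \act)(\Delta_*\CO\boxtimes c), \quad c\in \bM,$$
and the counit is given by tensoring with the counit $\epsilon:\Delta^*\Delta_*\CO\to \CO$.

\medskip

It follows that for an endofunctor $S$ of $\bA$,
$$\act\circ (S\otimes \phi)\circ \act^R\simeq \Phi(K_S).$$
Hence, by \secref{sss:kernel}, the map $t_\act(S\otimes \phi)$ of \eqref{e:t} takes the form
$$\tau_S:\Gamma_!(\Delta^*K_S)\otimes \Tr(\phi,\bM)\to \Tr(\Phi(K_S),\bM).$$
The definition of $\sT(\act)$ in \secref{sss:trace} now says that
\begin{equation} \label{e:product}
u\cdot m=\Tr(\mu)(\tau_\phi(u\otimes m)),
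\end{equation}
where $\mu$ is the composition
$$\Phi(K_\phi)\overset{\text{\eqref{e:semilin}}}\simeq \phi(\Delta^*\Delta_*\CO\otimes -)
\overset{\epsilon}\longrightarrow \phi.$$

\begin{lem} \label{l:extend}
The map $\tau_S$ is the composition of $\Gamma_!\to \Gamma$ with $\beta_{K_S}$.
\end{lem}

\begin{proof}

We are comparing two natural transformations between continuous functors of
$K_S\in \bA\otimes \bA$. So it is enough to identify them for $K_S=a\boxtimes b^\vee$,
functorially in $a,b\in \bA^c$. For this kernel, $S=\CHom(b,-)\otimes a$.

\medskip

Let $F_a,F_b:\bM\to \bA\otimes \bM$ be the functors $a\boxtimes -$ and $b\boxtimes -$. Then
$S\otimes \phi\simeq F_a\circ \phi\circ F_b^R$. By cyclicity, and using \eqref{e:cyc} on the
target, $\tau_S$ becomes the map
$$\Tr(F_b^R\circ F_a\circ \phi,\bM)\to
\Tr(F_b^R\circ \act^R\circ \act\circ F_a\circ \phi,\bM)$$
induced by the unit $\Id\to \act^R\circ \act$. Here
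$$F_b^R\circ F_a\simeq \CHom(b,a)\otimes - \quad \text{and} \quad
(\act\circ F_b)^R\circ (\act\circ F_a)\simeq (b^\vee\otimes a)\otimes -.$$

The map between these two functors sends $f:b\to a$ to the transformation adjoint to
$f\otimes \on{id}:(b\otimes -)\to (a\otimes -)$. In other words, it is given by tensoring with the
evaluation of sections
$$\Gamma(b^\vee\otimes a)\otimes \CO\to b^\vee\otimes a.$$
This is the map that defines $\beta_{K_S}$, and all the identifications made are functorial in
$a$ and $b$.

\end{proof}

\ssec{End of the proof}

\sssec{}

By \secref{sss:one}, the image of $1\in \sT(\bA)$ in $\Gamma(\Delta^*K_\phi)$ is $\Delta^*(\eta)$.
Apply \lemref{l:extend}, and then the naturality of $\beta$ with respect to the map
$\eta:\CO\boxtimes \CO\to K_\phi$. This gives
$$\tau_\phi(1\otimes m)=\beta_{K_\phi}(\Delta^*(\eta)\otimes m)=\Tr(\Phi(\eta))(m).$$
Therefore, by \eqref{e:product},
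$$1\cdot m=\Tr(\mu\circ \Phi(\eta))(m).$$

\sssec{}

By the naturality of \eqref{e:semilin}, the endomorphism $\mu\circ \Phi(\eta)$ of $\phi$ is induced
by the composition
$$\CO=\Delta^*(\CO\boxtimes \CO)\to \Delta^*\Delta_*\CO\overset{\epsilon}\longrightarrow \CO,$$
in which the first arrow is $\Delta^*$ of the unit of the adjunction. This composition is the
identity, by the triangle identity for $(\Delta^*,\Delta_*)$. Hence $1\cdot m=m$.

\qed[\propref{p:unit}]

\end{document}
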